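# Additive functionals of the symmetric exclusion process out of equilibrium: invariance principles, Edgeworth expansions and moderate deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhao proved an invariance principle for the occupation time of one site in the symmetric simple exclusion process on $\mathbb Z^d$, $d\ge2$, started from a product measure with a smooth profile. We prove it for every local function and for a class of initial laws containing all product measures and all deterministic configurations. For product and deterministic initial data we also prove an Edgeworth expansion to every order, the optimal Berry–Esseen rate, and a sample-path moderate deviation principle in the full range of scales.

## 1. Introduction

The symmetric simple exclusion process (SSEP) $(\eta_t)$ on $\{0,1\}^{\mathbb Z^d}$ has semigroup $P_t$ and generator
$$L=\sum_b\nabla_b,\qquad \nabla_bg(\eta)=g(\eta^b)-g(\eta).$$
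Here $b$ runs over unoriented nearest-neighbour bonds, and $\eta^b$ is $\eta$ with the two values on $b$ exchanged. Time is not accelerated. We study $\int_0^Tf(\eta_t)\,dt$ for a real local function $f$.

### 1.1 Known results

In equilibrium, invariance principles are due to Kipnis [K], Kipnis–Varadhan [KV], Sethuraman–Xu [SX] and Sethuraman [S]. Gu, Yang and Zhao [GYZ] recently completed the stationary theory for reversible non-gradient exclusion. Gao and Quastel [GQ] proved one-time moderate deviations for the stationary occupation time.

Out of equilibrium, dimension one was treated in [EFX] and [FX]. For $d\ge2$ the best result I know is that of Xu and Zhao [XZ]. It gives the invariance principle, without a rate, for $f=\eta(0)$ and product initial measures whose profile has a bounded fourth derivative.

For the SSEP with Glauber dynamics, Zhao [Z] then proved finite-dimensional convergence of the occupation time in $d=2$ and non-stationary moderate deviations in $d=1$. That paper raises the question of moderate deviations in higher dimensions and for general additive functionals. Theorem 3 answers this question for the SSEP.

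### 1.2 New results

For $\alpha:\mathbb Z^d\to[0,1]$, let $\nu_\alpha$ be the product measure with means $\alpha(x)$. **Every deterministic configuration is a product measure.** Let $q_t$ be the kernel of the walk that jumps to each neighbour at rate one, and put
$$\rho_t=\mathbb E\eta_t(0)=\sum_xq_t(x)\,\mathbb E\eta_0(x),\qquad 
h=h(T)=\begin{cases}\sqrt{1+T},&d=1,\\ \log(e+T),&d=2,\\ 1,&d\ge3.\end{cases}$$
For $\rho\in[0,1]$, let $\chi(\rho)=\rho(1-\rho)$ and $\varphi(\rho)=\nu_\rho(f)$. Set $f^\rho=f$ if $d\ge3$, and $f^\rho=f-\varphi'(\rho)\eta(0)$ if $d=2$. Define
$$\tau^2(\rho)=2\int_0^\infty\operatorname{Cov}_{\nu_\rho}(f^\rho,P_rf^\rho)\,dr,\qquad 
\sigma^2(\rho)=\begin{cases}\varphi'(\rho)^2\chi(\rho)/(2\pi),&d=2,\\ \tau^2(\rho),&d\ge3.\end{cases}$$
Section 4 shows that these functions are finite and continuous. Finally, let
$$X_T(u)=\frac1{\sqrt{Th}}\int_0^{uT}\big(f(\eta_t)-\mathbb Ef(\eta_t)\big)\,dt,\qquad 0\le u\le1 .$$

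The initial law $\mu_T$ may depend on $T$, which tends to infinity along a sequence. To identify a limit we assume
$$\rho_{uT}\to\varrho(u)\quad\text{for a.e. }u\in(0,1).\tag{H}$$
This always holds along a subsequence, by (2.2) below. If $x\mapsto\mathbb E\eta_0(\lfloor\sqrt T x\rfloor)$ converges weak-* to a measurable profile, then (H) holds by the local limit theorem. In that case $\varrho(u)$ is the solution of the heat equation at $(u,0)$.

**Theorem 1 (invariance principles).** *Let $d\ge2$, let $f$ be local, and assume* (H). *Let $B$ be a standard Brownian motion.*

*(a) Suppose that, for some $C_0$ independent of $T$,*
$$\operatorname{Var}_{\mu_T}\Big(\sum_x\psi(x)\eta(x)\Big)\le C_0\sum_x\psi(x)^2\quad\text{for all }\psi\in\ell^1(\mathbb Z^d).\tag{1.1}$$
*Then $X_T\Rightarrow\int_0^\cdot\sigma(\varrho(u))\,dB_u$ in $C[0,1]$.*

*(b) If $d=2$ and the $\mu_T$ are product measures, then in $C[0,1]$*
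$$Y_T:=\frac1{\sqrt T}\int_0^{\,\cdot\, T}\big(f^{\rho_t}(\eta_t)-\mathbb Ef^{\rho_t}(\eta_t)\big)dt\ \Rightarrow\ \int_0^\cdot\tau(\varrho(u))\,dB_u .$$

All product measures satisfy (1.1). Thus the theorem of [XZ] is the case of (a) with $f=\eta(0)$, a smooth profile, and $T$ a multiple of $n^2$. In $d=2$, with the normalisation $\sqrt{\log n}$ used there, the variance density is $\chi/\pi$. The value $\chi/2\pi$ printed in [XZ] corresponds to $\sqrt{\log n^2}$.

Part (b) identifies the error made in replacing $f$ by a multiple of the occupation variable. When $\varphi'(\rho_t)\equiv0$, it gives the limit at the finer scale $\sqrt T$.

For the next result, let $F=\int_0^T(f(\eta_t)-\mathbb Ef(\eta_t))dt$ and $V=\operatorname{Var}F$. Let $\bar\kappa_m$ be the cumulants of $F/\sqrt V$, and let $\Phi$ be the standard normal distribution function. Define the usual Edgeworth approximations $\Phi_J$ by the formal identity
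$$\exp\Big(\sum_{m\ge3}y^{m-2}\frac{\bar\kappa_m\zeta^m}{m!}\Big)=\sum_{j\ge0}y^j\,\Pi_j(\zeta),\qquad \Phi_J=\sum_{j=0}^J\Pi_j\Big(-\frac d{dx}\Big)\Phi .$$

**Theorem 2 (Edgeworth expansion).** *Let $d\ge2$, $f$ local, $\delta>0$ and $J\ge0$. There are $C$ and $T_0$ such that, for all $T\ge T_0$ and every product initial measure with $\int_0^T\sigma^2(\rho_t)dt\ge\delta T$,*
$$\sup_x\big|\mathbb P(F\le x\sqrt V)-\Phi_J(x)\big|\le C\,(h/T)^{(J+1)/2}.$$
*In particular, the Kolmogorov distance to $\Phi$ is $O(\sqrt{\log T/T})$ for $d=2$ and $O(T^{-1/2})$ for $d\ge3$. These rates are attained for $f=\eta(0)$ under $\nu_\rho$, for every $\rho\notin\{0,\frac12,1\}$.*

Under (H), the non-degeneracy condition holds for some $\delta$ whenever the limit in Theorem 1(a) is nonzero. To my knowledge, Theorem 2 is new even for the occupation time in equilibrium.

**Theorem 3 (moderate deviations).** *Let $d\ge2$, let $f$ be local, and let $\mu_T$ be product measures satisfying* (H). *If $1\ll\beta_T\ll\sqrt{T/h}$, then $X_T/\beta_T$ satisfies the large deviation principle in $C[0,1]$ with speed $\beta_T^2$ and good rate function*
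$$\mathcal J(\gamma)=\inf\Big\{\tfrac12\int_0^1\psi(u)^2du:\ \gamma=\int_0^\cdot\sigma(\varrho(u))\psi(u)\,du\Big\}.$$

This is the whole moderate range: $\beta_T=\sqrt{T/h}$ corresponds to deviations of $F$ of order $T$.

All three theorems rest on one estimate. For a finite set $A$, put $H_A(\eta)=\prod_{a\in A}\eta(a)$. Let $\mathcal A_k$ be the complex Banach space of functions
$$g=\sum_{|A|\le k}\hat g(A)H_A,\qquad \|g\|:=\sum_A|\hat g(A)|<\infty .$$
The coefficients are determined by $g$, and every local function lies in some $\mathcal A_k$.

**Theorem 4 (cumulant expansion).** *Let $d,k,N\ge1$ and $T\ge1$, and start from any product measure. Let $t\mapsto f_t\in\mathcal A_k$ be real and piecewise continuous, with $\|f_t\|\le1$. Put*
$$S=\int_0^T\|f_t\|dt,\qquad F=\int_0^T\big(f_t(\eta_t)-\mathbb Ef_t(\eta_t)\big)dt.$$
*The cumulants of $F$ satisfy $|\kappa_m|\le CSh^{m-1}$ for $m\le N$. For every complex $z$ with $|z|\le1/h$, there is a random variable $R_z$, real when $z$ is real, such that*
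$$\mathbb E\,e^{zF+R_z}=\exp\Big(\sum_{m=2}^N\frac{\kappa_mz^m}{m!}\Big),\qquad |R_z|\le C|z|^{N+1}Sh^N.\tag{1.2}$$
*Moreover, for all real $\lambda$,*
$$\log\mathbb Ee^{\lambda F}\le C\lambda^2Sh,\qquad \Big|\log\mathbb Ee^{\lambda F}-\tfrac12\lambda^2\kappa_2\Big|\le C|\lambda|^3Sh^2.\tag{1.3}$$
*The constant $C$ depends only on $d,k,N$.*

### 1.3 Method and credit

We prove a gradient estimate for $P_t$ in the norm of $\mathcal A_k$. It shows that the martingale brackets of our additive functionals are again additive functionals of the same type, at the cost of one factor $h$ per order. The martingale decomposition can therefore be iterated, uniformly in the initial data.

Several ingredients have precedents.

- Comparison with independent walks is classical [L, FGL], and was used for gradient estimates in [EHX].
- Redig and Völlering [RV] used the Doob martingale to obtain exponential upper bounds, of the type of the first inequality in (1.3).
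- Cumulant recursions through iterated brackets appear in [LRV, FGR] and, with jumps, in [FM]. Equilibrium cumulant bounds for the SSEP were obtained by another method in [EH].
- The conditioning in Section 6 is in the spirit of Götze and Hipp [GH].

Below, $\langle t\rangle=1+t$ and sd denotes standard deviation. Constants never depend on $\alpha$ or $T$.

## 2. The semigroup on $\mathcal A_k$

Put $m_x(g)=\sum_{A\ni x}|\hat g(A)|$. Since $H_AH_{A'}=H_{A\cup A'}$,
$$\sup|g|\le\|g\|,\qquad \|gg'\|\le\|g\|\|g'\|,\qquad \sum_xm_x(g)\le k\|g\|\quad(g\in\mathcal A_k).$$
Each of the seminorms $D=m_x$ and $D=\|\nabla_b\,\cdot\,\|$ obeys the Leibniz inequality
$$D(gg')\le D(g)\|g'\|+\|g\|D(g').$$
Also $\|\nabla_{\{x,y\}}g\|\le2m_x(g)+2m_y(g)$. Hence $L$ is bounded on $\mathcal A_k$, and $P_t=e^{tL}$ there.

Self-duality [L, Ch. VIII] states that $P_tH_A=\mathbf E_AH_{A_t}$, where $A_t$ is the set of occupied sites in the SSEP started from $A$. In particular, $P_t$ is a contraction on $\mathcal A_k$.

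Let $K_t(x)=\langle t\rangle^{-d/2}e^{-|x|/\sqrt{\langle t\rangle}}$. For any lattice difference $\partial^j$ of order $j\le2$, we have the standard bounds
$$|\partial^jq_t(x)|\le C\langle t\rangle^{-j/2}K_t(x),\qquad \|K_t\|_{\ell^p}\le C\langle t\rangle^{-d_p},\quad d_p:=\tfrac d2\big(1-\tfrac1p\big).\tag{2.1}$$
To get the first, shift the contour in the Fourier integral for $q_t(x)$ by $ix/(|x|\sqrt{\langle t\rangle})$. The integrand is then at most $Ce^{-|x|/\sqrt{\langle t\rangle}}e^{-ct|\theta|^2}$, and each difference contributes a factor $O(|\theta|+\langle t\rangle^{-1/2})$.

Writing $\alpha_t=q_t*\alpha$, so that $\rho_t=\alpha_t(0)$, we deduce
$$|\alpha_t(x)-\alpha_t(y)|\le C|x-y|\langle t\rangle^{-1/2},\qquad |\partial_t\rho_t|\le C\langle t\rangle^{-1}.\tag{2.2}$$

For a bond $e$, let $\partial_e\alpha$ be the difference of $\alpha$ across $e$.

**Lemma 5.** *For every $\alpha$ and every finite $A$,*
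$$\mathbb E_{\nu_\alpha}H_A(\eta_t)=\prod_{a\in A}\alpha_t(a)-\int_0^t\mathbf E_A\Big[\sum_{e\subset A_s}(\partial_e\alpha_{t-s})^2\prod_{z\in A_s\setminus e}\alpha_{t-s}(z)\Big]ds.\tag{2.3}$$

*Proof.* Let $\pi_t(A)=\prod_{a\in A}\alpha_t(a)$, and let $G$ be the generator of $A_t$. The difference $(\partial_t-G)\pi_t(A)$ comes from the jumps forbidden by exclusion. A bond $e=\{a,a'\}\subset A$ contributes
$$\big[(\alpha_t(a')-\alpha_t(a))\alpha_t(a')+(\alpha_t(a)-\alpha_t(a'))\alpha_t(a)\big]\pi_t(A\setminus e)=(\partial_e\alpha_t)^2\pi_t(A\setminus e).$$
Integrate $\frac d{ds}\mathbf E_A\pi_{t-s}(A_s)$ over $[0,t]$. By duality, $\mathbf E_A\pi_0(A_t)$ is the left side of (2.3). ∎

In particular we recover Liggett's inequality
$$\mathbb E_{\nu_\alpha}H_A(\eta_t)\le\prod_{a\in A}\alpha_t(a).\tag{2.4}$$

Define $\ell_{t,a}(\eta)=\sum_xq_t(a-x)\eta(x)$. Let $Q_t$ be the linear operator with $Q_tH_A=\prod_{a\in A}\ell_{t,a}$. Write $|\nabla g|_p$ for the $\ell^p$ norm of $b\mapsto\|\nabla_bg\|$.

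**Lemma 6.** *Let $g\in\mathcal A_k$ with $\|g\|\le1$, and let $1\le p\le\infty$. The following hold with $C=C(d,k)$.*

*(a) $|\nabla P_tg|_p\le C\langle t\rangle^{-1/2-d_p}$ and $m_x(P_tg)\le C\langle t\rangle^{-d/2}$.*

*(b) If $d\ge2$, then $|\nabla(P_t-Q_t)g|_p\le C\langle t\rangle^{-1-d_p}$ and $\|(P_t-Q_t)g\|\le C\langle t\rangle^{-3/4}$.*

*(c) If $d\ge2$ and $1\le|A|\le k$, then*
$$\big|\mathbb E_{\nu_\alpha}H_A(\eta_t)-\rho_t^{|A|}\big|\le C\big(1+\max_{a\in A}|a|\big)\langle t\rangle^{-1/2}.$$
*Consequently $\sup_\alpha|\mathbb E_{\nu_\alpha}g(\eta_t)-\nu_{\rho_t}(g)|\to0$ as $t\to\infty$.*

*Proof.* For (a) and (b) it suffices to take $g=H_A$. Put $\theta_s=q_s*\mathbf 1_A$, so that $\|\theta_s\|_{\ell^p}\le C\langle s\rangle^{-d_p}$. Then $m_x(P_tH_A)=\mathbf P_A(x\in A_t)=\theta_t(x)$, which is the second claim of (a).

By (2.4) with $\alpha=\mathbf 1_A$, we have $\mathbf P_A(D\subset A_s)\le\prod_{z\in D}\theta_s(z)$ for every finite $D$. Therefore
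$$\sum_e\mathbf P_A(e\subset A_s)\le C\langle s\rangle^{-d/2},\qquad \sum_e\mathbf P_A(e\cup\{z\}\subset A_s)\le C\langle s\rangle^{-d/2}\theta_s(z).\tag{2.5}$$
In the second sum, the $2d$ bonds containing $z$ contribute at most $2d\|\theta_s\|_\infty\theta_s(z)$. The others contribute at most $d\|\theta_s\|_1\|\theta_s\|_\infty\theta_s(z)$.

Now take $\alpha=\eta$ in (2.3). This gives an identity in $\mathcal A_k$:
$$(Q_t-P_t)H_A=\int_0^t\mathbf E_A\Big[\sum_{e\subset A_s}(\partial_e\ell_{t-s})^2\prod_{z\in A_s\setminus e}\ell_{t-s,z}\Big]ds,\tag{2.6}$$
where $\partial_e\ell_r=\ell_{r,z}-\ell_{r,z'}$ for $e=\{z,z'\}$. Fix a bond $b$ and an endpoint $x$ of $b$. By (2.1),
$$\|\ell_{r,z}\|=1,\qquad \|\nabla_b\ell_{r,z}\|\le C\langle r\rangle^{-1/2}K_r(z-x),$$
$$\|\partial_e\ell_r\|\le C\langle r\rangle^{-1/2},\qquad \|\nabla_b\partial_e\ell_r\|\le C\langle r\rangle^{-1}K_r(z-x)\quad(z\in e).$$
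By the Leibniz inequality, applying $\nabla_b$ to one product in (2.6) gives norm at most $C\langle t-s\rangle^{-3/2}\sum_{z\in A_s}K_{t-s}(z-x)$. So (2.5) yields
$$\|\nabla_b(Q_t-P_t)H_A\|\le C\int_0^t\langle t-s\rangle^{-3/2}\langle s\rangle^{-d/2}\,(K_{t-s}*\theta_s)(x)\,ds .$$
Young's inequality, with the $\ell^p$ norm on the factor with the larger time, gives $\|K_{t-s}*\theta_s\|_{\ell^p}\le C\langle t\rangle^{-d_p}$. Splitting the integral at $t/2$ gives
$$\int_0^t\langle t-s\rangle^{-3/2}\langle s\rangle^{-d/2}ds\le C\langle t\rangle^{-\min(d,2)/2}.$$
The Leibniz inequality also gives $|\nabla Q_tH_A|_p\le C\langle t\rangle^{-1/2-d_p}$. Together these prove the gradient bounds in (a) and (b).

For $d\ge2$, by (2.5), both the norm of (2.6) and the integral in (2.3) are at most
$$C\int_0^t\langle s\rangle^{-1}\langle t-s\rangle^{-1}ds\le C\langle t\rangle^{-3/4}.$$
This completes (b), and with (2.2) it gives the inequality in (c). The last claim follows by dominated convergence in the sum over $A$. ∎

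Let $f$ be local, with support in a finite set $\Lambda\ni0$. Let $\tilde f$ be its multilinear extension to $[0,1]^\Lambda$. Then $Q_tf=\tilde f((\ell_{t,a})_{a\in\Lambda})$, and $\tilde f$ is Lipschitz. Under (1.1), $\operatorname{sd}_\mu(\ell_{t,a})\le C\langle t\rangle^{-d/4}$. So for $d\ge2$ and any $\mu$ satisfying (1.1), Lemma 6(b) gives
$$\operatorname{sd}_\mu(P_tf)\le C\langle t\rangle^{-\min(d,3)/4}.\tag{2.7}$$

## 3. Proof of Theorem 4

We may assume $S>0$. Note that $h\ge1$ and $\int_0^T\langle r\rangle^{-d/2}dr\le Ch$.

### Step 1. Generating the initial measure

We produce $\nu_\alpha$ dynamically during the time interval $[-1,0]$. Start from the deterministic configuration $\eta_{-1}(x)=\mathbf 1\{\alpha(x)>1/2\}$. Independently for each $x$, set $\eta(x)$ to $1-\eta_{-1}(x)$ at rate
$$c_x=-\log\max(\alpha(x),1-\alpha(x))\le1 .$$
Then $\eta_0$ has law $\nu_\alpha$.

Let $\nabla_x$ be the difference operator of this move. For $x\in A$ we have $\nabla_xH_A=(1-\eta_{-1}(x))H_{A\setminus x}-H_A$, and $\nabla_xH_A=0$ otherwise. So for $g\in\mathcal A_k$,
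$$\|\nabla_xg\|\le2m_x(g),\qquad \sum_xm_y(\nabla_xg)\le2k\,m_y(g).\tag{3.1}$$
The transition operators of this phase send $H_A$ to a sub-convex combination of monomials $H_{A'}$ with $A'\subset A$. They therefore increase neither $\|\cdot\|$ nor any $m_x$.

We now have a Markov process on $[-1,T]$ with transition operators $P_{s,t}$ and generator $L_s=\sum_jc_j\nabla_j$. The index $j$ runs over sites when $s<0$. It runs over bonds, with $c_j=1$, when $s\ge0$.

### Step 2. A class of functionals closed under brackets

For a piecewise continuous family $\mathbf g=(g_s)_{-1\le s\le T}$ in some $\mathcal A_k$, define
$$I(\mathbf g)=\int_{-1}^Tg_s(\eta_s)\,ds,\qquad v_s[\mathbf g]=\int_s^TP_{s,t}\,g_t\,dt,$$
$$[\mathbf g]=\max\Big\{\sup_{s\ge0}\|g_s\|,\ \ \frac1h\sup_{s<0,\,x}m_x(g_s),\ \ \frac1S\int_{-1}^T\|g_s\|ds\Big\}.$$
Then $|I(\mathbf g)|\le S[\mathbf g]$. For $p\ge2$, define the multilinear bracket
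$$\mathcal B(\mathbf g^1,\dots,\mathbf g^p)_s=\sum_jc_j\prod_{i=1}^p\nabla_jv_s[\mathbf g^i].$$
It is a piecewise continuous family in $\mathcal A_{pk}$.

**Lemma 7.** *If $[\mathbf g]\le1$ and $v=v[\mathbf g]$, then*
$$\sup_{s,j}\|\nabla_jv_s\|\le Ch,\qquad \int_{-1}^T\sum_j\|\nabla_jv_s\|^2ds\le CSh.\tag{3.2}$$
*Moreover, with $C=C(d,k,p)$,*
$$[\mathcal B(\mathbf g^1,\dots,\mathbf g^p)]\le Ch^{p-1}\prod_i[\mathbf g^i].\tag{3.3}$$

*Proof.* First let $s\ge0$. Expand the square, and use Lemma 6(a) with exponent $\infty$ at the later time and exponent $1$ at the earlier time:
$$\begin{aligned}|\nabla v_s|_2^2&\le2\int_0^{T-s}\!\!\int_0^r|\nabla P_rg_{s+r}|_\infty\,|\nabla P_{r'}g_{s+r'}|_1\,dr'\,dr\\ &\le C\int_0^{T-s}\|g_{s+r}\|\langle r\rangle^{-d/2}dr\ \le\ Ch.\end{aligned}\tag{3.4}$$
Integrating the middle bound over $s\in[0,T]$ gives at most $CSh$.

Now let $s<0$. Step 1 and Lemma 6(a) give
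$$m_x(v_s)\le\int_s^0m_x(g_t)dt+\int_0^Tm_x(P_tg_t)dt\le Ch,\qquad \sum_xm_x(v_s)\le k\|v_s\|\le kS.$$
By (3.1) it follows that
$$\|\nabla_xv_s\|\le Ch,\qquad \sum_x\|\nabla_xv_s\|^2\le CSh,\qquad \sum_xm_y(\nabla_xv_s)\le Ch .$$
This proves (3.2).

For (3.3), normalise so that $[\mathbf g^i]\le1$. Bound $p-2$ factors by $Ch$ each, and apply Cauchy–Schwarz to the other two. By (3.4) and (3.2),
$$\sup_{s\ge0}\|\mathcal B_s\|\le Ch^{p-1},\qquad \int_{-1}^T\|\mathcal B_s\|ds\le CSh^{p-1}.$$
For $s<0$, the Leibniz inequality gives
$$m_y(\mathcal B_s)\le Ch^{p-1}\sum_i\sum_xm_y(\nabla_xv_s[\mathbf g^i])\le Ch^p.$$
These three bounds are (3.3). ∎

### Step 3. An exponential identity

The function $v=v[\mathbf g]$ satisfies
$$(\partial_s+L_s)v_s=-g_s,\qquad v_T=0,\qquad v_{-1}(\eta_{-1})=\mathbb EI(\mathbf g).$$
The single-site oscillations of $e^{v_s}$ are summable, so Dynkin's formula applies to it. Hence
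$$\exp\Big(v_s(\eta_s)-\int_{-1}^s\big[e^{-v_r}(\partial_r+L_r)e^{v_r}\big](\eta_r)\,dr\Big)$$
is a bounded, possibly complex, martingale. Comparing times $-1$ and $T$ gives
$$\mathbb E\,e^{I(\mathbf g)-\Psi(\mathbf g)}=e^{\mathbb EI(\mathbf g)},\qquad \Psi(\mathbf g):=\int_{-1}^T\sum_jc_j\big(e^{\nabla_jv_s}-1-\nabla_jv_s\big)(\eta_s)\,ds.\tag{3.5}$$

### Step 4. Iteration

Let $\mathbf g_1$ be the family $(f_s)$, extended by $0$ for $s<0$. For $m\ge2$, define
$$\mathbf g_m=\sum_{p=2}^m\frac1{p!}\sum_{\substack{m_1+\dots+m_p=m\\ m_i\ge1}}\mathcal B(\mathbf g_{m_1},\dots,\mathbf g_{m_p}).$$
By induction and (3.3), $\mathbf g_m$ takes values in $\mathcal A_{mk}$ and $[\mathbf g_m]\le C_mh^{m-1}$.

Let $|z|h\le1$ and $\mathbf g=\sum_{m=1}^Nz^m\mathbf g_m$, so that $[\mathbf g]\le C|z|$. By (3.2), all differences $\nabla_jv_s[\mathbf g]$ are bounded by $C|z|h\le C$. Taylor's formula and (3.2) then give, with a deterministic error bound,
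$$\Psi(\mathbf g)=\sum_{p=2}^N\frac1{p!}I\big(\mathcal B(\underbrace{\mathbf g,\dots,\mathbf g}_p)\big)+O\big((|z|h)^{N-1}\,|z|^2Sh\big).$$

Expand each bracket in powers of $z$. By construction, the terms of order at most $N$ sum to $\sum_{m=2}^Nz^mI(\mathbf g_m)$. Each of the finitely many terms of order $m>N$ is at most $C|z|^mSh^{m-1}\le C|z|^{N+1}Sh^N$, by (3.3). Thus
$$I(\mathbf g)-\Psi(\mathbf g)=zI(\mathbf g_1)+R_z,\qquad |R_z|\le C|z|^{N+1}Sh^N,$$
and (3.5) becomes
$$\mathbb Ee^{zF+R_z}=\exp\Big(\sum_{m=2}^Nz^m\,\mathbb EI(\mathbf g_m)\Big).$$
For real $z$, the exponent on the right differs from $\log\mathbb Ee^{zF}$ by $O(|z|^{N+1})$. Hence $\kappa_m=m!\,\mathbb EI(\mathbf g_m)$ for $2\le m\le N$. This proves (1.2) and the cumulant bounds.

For $|\lambda|\le1/h$, (1.3) follows from (1.2) with $N=1$ and $N=2$. For $|\lambda|>1/h$, it follows from $0\le\log\mathbb Ee^{\lambda F}\le2|\lambda|S$ and $\kappa_2\le CSh$. ∎

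## 4. The variance

In this section $d\ge2$, $f$ is local, and the initial law is any $\nu_\alpha$. Put
$$\Gamma(g)=\sum_b(\nabla_bg)^2,\qquad \mathsf N_s(g)=\big(\mathbb E\,\Gamma(g)(\eta_s)\big)^{1/2}.$$
On real functions $\mathsf N_s$ is a seminorm, and $\mathsf N_s(g)\le|\nabla g|_2\le C\|g\|$.

With $v_s=\int_0^{T-s}P_rf_{s+r}\,dr$, the martingale $\int_0^sf_t(\eta_t)dt+v_s(\eta_s)$ has predictable bracket $\int_0^s\Gamma(v_r)(\eta_r)dr$. Hence
$$\operatorname{Var}\int_0^Tf_t(\eta_t)dt=\operatorname{Var}_{\nu_\alpha}(v_0)+\int_0^T\mathsf N_s(v_s)^2ds.\tag{4.1}$$

**Lemma 8.** *Uniformly in $\alpha$ and in $s,r\ge0$,*
$$\mathsf N_s(P_rf^{\rho_{s+r}})\le C\langle r\rangle^{-5/4},\qquad \operatorname{sd}_{\nu_\alpha}(P_rf^{\rho_r})\le C\langle r\rangle^{-3/4}.$$

*Proof.* For $d\ge3$, use Lemma 6(a) with $p=2$, and (2.7).

Let $d=2$. By Lemma 6(b) we may replace $P_r$ by $Q_r$. Put $\rho=\rho_{s+r}$. The partial derivatives of the multilinear extension $\tilde f^\rho$ at $\rho\mathbf 1$ sum to $\varphi'(\rho)-\varphi'(\rho)=0$. So for $y$ and $y+\zeta$ in $[0,1]^\Lambda$, the mean value theorem gives
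$$|\tilde f^\rho(y+\zeta)-\tilde f^\rho(y)|\le C\max_{a\in\Lambda}|\zeta_a-\zeta_0|+C|\zeta|\big(|y-\rho\mathbf 1|+|\zeta|\big).\tag{4.2}$$

Take $y_a=\ell_{r,a}(\eta_s)$. Its mean is $\alpha_{s+r}(a)=\rho+O(\langle r\rangle^{-1/2})$. By (2.4), distinct sites of $\eta_s$ have nonpositive covariance, so $\operatorname{Var}y_a\le\sum_zq_r(z)^2\le C\langle r\rangle^{-1}$. Hence $\|y-\rho\mathbf 1\|_{L^2}\le C\langle r\rangle^{-1/2}$.

For the first estimate, take $\zeta_a=\nabla_b\ell_{r,a}(\eta_s)$ and $x\in b$. By (2.1),
$$|\zeta|\le C\langle r\rangle^{-1/2}K_r(x),\qquad |\zeta_a-\zeta_0|\le C\langle r\rangle^{-1}K_r(x).$$
So (4.2) gives $\|\nabla_bQ_rf^\rho(\eta_s)\|_{L^2}\le C\langle r\rangle^{-1}K_r(x)$. Summing squares over $b$ yields $\mathsf N_s(Q_rf^\rho)\le C\langle r\rangle^{-3/2}$.

For the second estimate, take $s=0$ and let $y+\zeta$ be an independent copy of $y$. All the variables involved are weighted sums of independent bounded variables. Therefore
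$$\|\zeta\|_{L^4}+\|y-\rho\mathbf 1\|_{L^4}\le C\langle r\rangle^{-1/2},\qquad \|\zeta_a-\zeta_0\|_{L^2}\le C\langle r\rangle^{-1}.$$
Now (4.2) gives $\operatorname{sd}_{\nu_\alpha}(Q_rf^\rho)\le C\langle r\rangle^{-1}$. ∎

Taking $\alpha\equiv\rho$ and using reversibility, we get
$$0\le c_\rho(r):=\operatorname{Cov}_{\nu_\rho}(f^\rho,P_rf^\rho)=\operatorname{Var}_{\nu_\rho}(P_{r/2}f^\rho)\le C\langle r\rangle^{-3/2}.\tag{4.3}$$
Thus $\tau^2$ and $\sigma^2$ are nonnegative and continuous on $[0,1]$, and they vanish at $0$ and $1$.

**Proposition 9.** *Let $w$ be a step function on $[0,1]$. As $T\to\infty$, uniformly in $\alpha$,*
$$\frac1T\operatorname{Var}\int_0^Tw(t/T)f^{\rho_t}(\eta_t)dt=\int_0^1w(u)^2\tau^2(\rho_{uT})du+o(1),\tag{4.4}$$
$$\frac1{Th}\operatorname{Var}\int_0^Tw(t/T)f(\eta_t)dt=\int_0^1w(u)^2\sigma^2(\rho_{uT})du+o(1).\tag{4.5}$$
*Also, the left side of (4.4) is at most $C\int_0^1w^2$, with $C$ independent of $w$.*

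*Proof.* To obtain uniformity, we let $\alpha$ depend on $T$ arbitrarily. Extend $w$ by zero outside $[0,1]$.

**Proof of (4.4).** Apply (4.1) with $f_t=w(t/T)f^{\rho_t}$. By Lemma 8,
$$\operatorname{sd}(v_0)\le C\int_0^T|w(r/T)|\langle r\rangle^{-3/4}dr,\qquad \mathsf N_s(v_s)\le C\int_0^\infty|w((s+r)/T)|\langle r\rangle^{-5/4}dr .$$
The inequalities of Cauchy–Schwarz and Young give the upper bound $C\int w^2$. For fixed $w$, we also see that $\operatorname{Var}(v_0)=O(\sqrt T)$ and that $\mathsf N_s(v_s)$ is bounded.

Fix a continuity point $u\in(0,1)$ of $w$, and let $s=uT$. For fixed $M\ge1$, put $U^\rho=\int_0^MP_rf^\rho dr$. By Lemma 8 for $r>M$, and by (2.2) for $r\le M$,
$$\mathsf N_s\big(v_s-w(u)U^{\rho_s}\big)\le CM^{-1/4}+o(1).$$
The function $\Gamma(U^\rho)$ is a polynomial in $\rho$ with coefficients in a fixed space $\mathcal A_{k}$. So Lemma 6(c) gives
$$\mathsf N_s(U^{\rho_s})^2=\nu_{\rho_s}(\Gamma(U^{\rho_s}))+o(1).$$
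Since $LU^\rho=P_Mf^\rho-f^\rho$, (4.3) gives
$$\nu_\rho(\Gamma(U^\rho))=-2\nu_\rho(U^\rho LU^\rho)=2\int_0^M\big(c_\rho(r)-c_\rho(r+M)\big)dr=\tau^2(\rho)+O(M^{-1/2}).$$
Let $T\to\infty$ and then $M\to\infty$. We find $\mathsf N_s(v_s)^2-w(u)^2\tau^2(\rho_s)\to0$. Dominated convergence in $u$ proves (4.4).

**Proof of (4.5).** For $d\ge3$ this is (4.4). Let $d=2$. By (4.4), replacing $f$ by $\varphi'(\rho_t)\eta(0)$ changes the standard deviation by $O(\sqrt T)$. So it suffices to apply (4.1) with
$$f_t=a(t)\eta(0),\qquad a(t)=w(t/T)\varphi'(\rho_t).$$
Here $\operatorname{Var}(v_0)=O(T)$ by (2.7), and $\mathsf N_s(v_s)^2\le Ch$ by (3.4).

Fix $s=uT$ as before. Put $g=\int_0^{T-s}q_r\,dr$ and $U=\sum_xg(x)\eta(x)$. By (2.2), $|a(s+r)-a(s)|\le C_ur/T$. Also $|\nabla\ell_{r,0}|_2\le C\langle r\rangle^{-1}$. Hence $\mathsf N_s(v_s-a(s)U)\le C_u$.

By Lemma 6(c), applied to $(\eta(x)-\eta(y))^2$,
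$$\mathsf N_s(U)^2=\sum_{b=\{x,y\}}(g(x)-g(y))^2\Big[2\chi(\rho_s)+O\big((1+|x|)s^{-1/2}\big)\Big].$$
Minkowski's inequality and (2.1) give
$$\sum_{b=\{x,y\}}(1+|x|)(g(x)-g(y))^2\le C\Big(\int_0^T\langle r\rangle^{-3/4}dr\Big)^2\le C\sqrt T,$$
so the error terms total $O_u(1)$. Summation by parts and $q_r(0)\sim(4\pi r)^{-1}$ give
$$\sum_{b=\{x,y\}}(g(x)-g(y))^2=\int_0^{T-s}\big(q_r(0)-q_{r+T-s}(0)\big)dr\sim\frac{\log T}{4\pi}.$$
Therefore $h^{-1}\mathsf N_s(v_s)^2-w(u)^2\sigma^2(\rho_s)\to0$. Dominated convergence finishes the proof. ∎

## 5. Proofs of Theorems 1 and 3

### Theorem 1 for product measures

Let $w$ be a step function. By Proposition 9 and (H),
$$\operatorname{Var}\int w\,dX_T\to\int_0^1w^2\sigma^2(\varrho),\qquad \operatorname{Var}\int w\,dY_T\to\int_0^1w^2\tau^2(\varrho).$$
By Theorem 4, the cumulants of order $m\ge3$ of both variables are $O(T^{1-m/2}h^{m-1})$, which tends to zero. The method of moments gives convergence of the finite-dimensional distributions.

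For tightness, let $l=|u-u'|>0$ and apply (1.3) with $S\le CTl$. The first inequality gives
$$\log\mathbb E\,e^{\theta(X_T(u)-X_T(u'))}\le C\theta^2l\qquad(\theta\in\mathbb R).\tag{5.1}$$
Hence $\mathbb E|X_T(u)-X_T(u')|^4\le Cl^2$.

The second inequality, with the upper bound in Proposition 9, gives
$$\log\mathbb E\,e^{\theta(Y_T(u)-Y_T(u'))}\le C\theta^2l+C|\theta|^3l\,h^2/\sqrt T .$$
The right side is bounded for $\theta=\pm l^{-1/3}$. Hence $\mathbb E|Y_T(u)-Y_T(u')|^6\le Cl^2$. Kolmogorov's criterion applies to both processes.

### Theorem 1(a) under (1.1)

Condition on $\eta_0$, and let $X_T'$ be the process centred by its conditional mean. The conditional density at the origin is $\ell_{t,0}(\eta_0)$, which has mean $\rho_t$ and variance at most $C\langle t\rangle^{-d/2}$. By (H),
$$\int_0^1|\ell_{uT,0}(\eta_0)-\varrho(u)|\,du\to0\quad\text{in probability}.$$
Realise the initial configurations for all $T$ on one probability space. Every subsequence then has a further subsequence along which, almost surely, these deterministic configurations satisfy (H). The product case and bounded convergence show that $X_T'$ has the asserted limit.

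Finally, by (2.7),
$$\mathbb E\sup_u|X_T(u)-X_T'(u)|\le\frac1{\sqrt{Th}}\int_0^T\operatorname{sd}_{\mu_T}(P_tf)\,dt\to0 .$$
Indeed, the right side is $O(h^{-1/2})$ for $d=2$ and $O(T^{-1/4})$ for $d\ge3$. ∎

### Theorem 3

For a step function $w$, use (1.3) with $\lambda=\beta_T/\sqrt{Th}$:
$$\frac1{\beta_T^2}\log\mathbb E\exp\Big(\beta_T\int w\,dX_T\Big)=\frac12\operatorname{Var}\int w\,dX_T+O\big(\beta_T\sqrt{h/T}\big)\to\frac12\int_0^1w^2\sigma^2(\varrho).$$
Let $X=\int_0^\cdot\sigma(\varrho)dB$. By the Gärtner–Ellis theorem, the finite-dimensional marginals of $X_T/\beta_T$ satisfy the same large deviation principles as those of $X/\beta_T$.

By (5.1), for large $M$, the probability that some dyadic increment of $X_T$ of some generation $j$ exceeds $M\beta_T2^{-j/4}$ in modulus is at most
$$\sum_{j\ge0}2^{j+1}\exp\big(-cM^2\beta_T^22^{j/2}\big)\le Ce^{-c'M^2\beta_T^2}.$$
Off this event, $X_T/\beta_T$ lies in a ball of radius $CM$ in the Hölder space $C^{1/4}$. This ball is compact in $C[0,1]$, so $X_T/\beta_T$ is exponentially tight. The same holds for $X/\beta_T$.

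An exponentially tight family in $C[0,1]$ whose marginals satisfy large deviation principles satisfies one itself, and its rate function is the supremum of the marginal rates [DZ, Theorems 4.6.1 and 4.2.4]. The two families therefore have the same rate function. Since $X$ is a deterministic time change of Brownian motion, Schilder's theorem and the contraction principle identify it as $\mathcal J$. ∎

## 6. Proof of Theorem 2

Put $\varepsilon=\sqrt{h/T}$ and take $T$ large. By (4.5) and Theorem 4,
$$V\asymp Th,\qquad |\bar\kappa_m|\le C_m\varepsilon^{m-2}.\tag{6.1}$$
Theorem 4 controls the characteristic function at low frequencies. The next lemma controls the remaining ones.

**Lemma 10.** *Under the hypotheses of Theorem 2, for large $T$ and all real $\lambda$,*
$$|\mathbb Ee^{i\lambda F}|\le e^{-cT\min(\lambda^2,1)}+2e^{-cT/h}.$$

*Proof.* The hypothesis forces $f$ to be non-constant. A local function invariant under all exchanges is constant, so there is a bond $b$ with $\nabla_bf\not\equiv0$. Enlarge $\Lambda$ to contain $b$, and put $\gamma=\mathbf 1\{\nabla_bf\ne0\}$. This is a local function, and $|\nabla_bf|\ge c\gamma$.

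Construct the process from independent rate-one Poisson clocks on the bonds. For $0\le j<\lfloor T\rfloor$, call $j$ *special* if, during $[j,j+1)$, the clock of $b$ rings exactly once and no other bond meeting $\Lambda$ rings. This event has a fixed probability $p_0>0$ and is independent of the past. For special $j$, write $j+U_j$ for the time of the ring.

Let $\mathcal G$ be generated by $\eta_0$, the set of special indices, and all ring times except the times $j+U_j$. Given $\mathcal G$, the $U_j$ are independent and uniform on $[0,1]$.

In a special interval, the exchange at $b$ commutes with all other exchanges in that interval. Hence the configurations at integer times, and the path outside the special intervals, are $\mathcal G$-measurable. For special $j$,
$$\int_j^{j+1}f(\eta_t)dt=f(\eta_j^b)-U_j\nabla_bf(\eta_j).$$
A uniform variable $U$ satisfies $|\mathbb Ee^{iaU}|\le e^{-c\min(a^2,1)}$. Therefore
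$$\big|\mathbb E[e^{i\lambda F}\mid\mathcal G]\big|\le e^{-cZ\min(\lambda^2,1)},\qquad Z:=\sum_{j\text{ special}}\gamma(\eta_j).\tag{6.2}$$

It remains to show that $Z$ is of order $T$. We have $\nu_\rho(\gamma)\ge\chi(\rho)^{|\Lambda|}$. Since $\sigma^2$ is continuous and vanishes at $0$ and $1$, we also have $\sigma^2\le\delta/2+C_\delta\chi^{|\Lambda|}$. By Lemma 6(c), (2.2) and the hypothesis,
$$\mathbb EZ\ge p_0\int_0^T\chi(\rho_t)^{|\Lambda|}dt-C\sqrt T\ge c_1T.$$

Because $L$ is bounded on $\mathcal A_{|\Lambda|}$, we may define
$$Z'=p_0\int_0^{\lfloor T\rfloor}\big(e^{-(t-\lfloor t\rfloor)L}\gamma\big)(\eta_t)\,dt .$$
Given the past at time $j$, the contribution of $[j,j+1)$ has conditional mean $p_0\gamma(\eta_j)$, both for $Z$ and for $Z'$. So $Z-Z'$ is a sum of bounded martingale differences, and $\mathbb EZ'=\mathbb EZ$. Azuma's inequality for $Z-Z'$, and the first inequality of (1.3) for $Z'$, give
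$$\mathbb P(Z\le c_1T/2)\le2e^{-cT/h}.$$
Together with (6.2), this proves the lemma. ∎

### The expansion

Let
$$\phi(\xi)=\mathbb Ee^{i\xi F/\sqrt V},\qquad \phi_J(\xi)=e^{-\xi^2/2}\sum_{j=0}^J\Pi_j(i\xi).$$
The second function is the Fourier–Stieltjes transform of $\Phi_J$. By (6.1), $\Phi_J'$ is uniformly bounded. Esseen's smoothing inequality [F, XVI.3] gives
$$\sup_x|\mathbb P(F\le x\sqrt V)-\Phi_J(x)|\le\frac1\pi\int_{|\xi|\le\varepsilon^{-J-1}}\frac{|\phi(\xi)-\phi_J(\xi)|}{|\xi|}\,d\xi+C\varepsilon^{J+1}.\tag{6.3}$$

*The range $|\xi|\le\varepsilon^{-1/4}$.* Apply (1.2) with $N=2J+4$ and $z=i\xi/\sqrt V$. This is allowed because $|z|h\le C\varepsilon^{3/4}$. Since $|e^{zF}|=1$ and $|R_z|\le C|\xi|^{N+1}\varepsilon^{N-1}\le C$,
$$\Big|\phi(\xi)-e^{-\xi^2/2}\exp\Big(\sum_{m=3}^N\frac{\bar\kappa_m(i\xi)^m}{m!}\Big)\Big|\le C|\xi|^{N+1}\varepsilon^{N-1}.$$
This error contributes $O(\varepsilon^{(3N-5)/4})=O(\varepsilon^{J+1})$ to (6.3).

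Next consider the polynomial $y\mapsto\sum_{m=3}^Ny^{m-2}\bar\kappa_m(i\xi)^m/m!$ on $[0,1]$. By (6.1) it is bounded in this range of $\xi$, and for $j\ge1$ its $j$-th derivative is $O(\varepsilon^j|\xi|^{j+2})$. Taylor's formula in $y$, applied to its exponential, gives
$$\Big|\exp\Big(\sum_{m=3}^N\frac{\bar\kappa_m(i\xi)^m}{m!}\Big)-\sum_{j=0}^J\Pi_j(i\xi)\Big|\le C\varepsilon^{J+1}\big(|\xi|^{J+3}+|\xi|^{3J+3}\big).$$
After multiplication by $e^{-\xi^2/2}$, this also contributes $O(\varepsilon^{J+1})$.

*The range $|\xi|>\varepsilon^{-1/4}$.* Here $T\xi^2/V\ge c\,\varepsilon^{-1/2}/h\ge T^{1/5}$ for large $T$, since $h\le\log(e+T)$. By Lemma 10, $|\phi(\xi)|\le3e^{-cT^{1/5}}$. A bound of the same form holds for $\phi_J$. This range therefore contributes less than any power of $T^{-1}$ to (6.3). The expansion is proved.

### Sharpness

Take $f=\eta(0)$ under $\nu_\rho$, and write $\bar\eta=\eta-\rho$. For $s<t<t'$, the Markov property and reversibility give
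$$\mathbb E\big[\bar\eta_s(0)\bar\eta_t(0)\bar\eta_{t'}(0)\big]=\sum_{x,y}q_{t-s}(x)\,q_{t'-t}(y)\,\nu_\rho\big(\bar\eta(x)\bar\eta(0)\bar\eta(y)\big).$$
Only $x=y=0$ contributes, so this equals $\chi(\rho)(1-2\rho)\,q_{t-s}(0)\,q_{t'-t}(0)$.

Since $q_r(0)\asymp\langle r\rangle^{-d/2}$, integration gives $|\kappa_3|\asymp Th^2$ for $\rho\notin\{0,\frac12,1\}$. That is, $|\bar\kappa_3|\asymp\varepsilon$. The expansion with $J=1$ at $x=0$ reads
$$\mathbb P(F\le0)-\frac12=\frac{\bar\kappa_3}{6\sqrt{2\pi}}+O(\varepsilon^2).$$
So the Kolmogorov distance to $\Phi$ is at least $c\sqrt{h/T}$. ∎

## References

- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [EFX] D. Erhard, T. Franco, T. Xu, Nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process, arXiv:2304.13790.
- [EH] D. Erhard, M. Hairer, A scaling limit of the parabolic Anderson model with exclusion interaction, arXiv:2103.13479.
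- [EHX] D. Erhard, M. Hairer, T. Xu, A scaling limit of the 2D parabolic Anderson model with exclusion interaction, arXiv:2403.17669.
- [F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- [FGL] P. A. Ferrari, A. Galves, C. Landim, Rate of convergence to equilibrium of symmetric simple exclusion processes, arXiv:math/9912008.
- [FGR] P. K. Friz, J. Gatheral, R. Radoičić, Forests, cumulants, martingales, arXiv:2002.01448.
- [FM] M. Fukasawa, K. Matsushita, Realized cumulants for martingales, arXiv:2010.08293.
- [FX] L. R. Fontes, T. Xu, Additive functionals of exclusion processes from non-equilibrium, arXiv:2111.08804.
- [GH] F. Götze, C. Hipp, Asymptotic expansions for sums of weakly dependent random vectors, *Z. Wahrsch. Verw. Gebiete* 64 (1983).
- [GQ] F. Gao, J. Quastel, Deviation inequalities and moderate deviations for the symmetric exclusion process (as described in [Z]).
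- [GYZ] C. Gu, L. Yang, L. Zhao, Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases, arXiv:2606.13442.
- [K] C. Kipnis, Fluctuations des temps d'occupation d'un site dans l'exclusion simple symétrique, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).
- [KV] C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986).
- [L] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
- [LRV] H. Lacoin, R. Rhodes, V. Vargas, A probabilistic approach of ultraviolet renormalisation in the boundary Sine-Gordon model, arXiv:1903.01394.
- [RV] F. Redig, F. Völlering, Concentration of additive functionals for Markov processes and applications to interacting particle systems, arXiv:1003.0006.
- [S] S. Sethuraman, Central limit theorems for additive functionals of the simple exclusion process, *Ann. Probab.* 28 (2000).
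- [SX] S. Sethuraman, L. Xu, A central limit theorem for reversible exclusion and zero-range particle systems, *Ann. Probab.* 24 (1996).
- [XZ] T. Xu, L. Zhao, Nonequilibrium fluctuations for the occupation time of the SSEP in $d\ge2$, arXiv:2512.09424.
- [Z] L. Zhao, Nonequilibrium fluctuations and moderate deviations for the occupation time of the SSEP with Glauber dynamics, arXiv:2604.10509.
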